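# Nonsingular magnetically charged braneworlds beyond the critical scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existence and nonexistence results are derived for a gravitating 't Hooft–Polyakov monopole with a (3+1)-dimensional core in seven dimensions. Let $\eta$ be the symmetry-breaking scale in Planck units and $\beta$ the ratio of the scalar and gauge couplings. For $\eta^2\le 1+\sqrt{2/\beta}$, a geodesically complete monopole of bounded curvature exists for every worldsheet expansion rate $H\ge0$. This range includes scales at which all static solutions were believed to be singular, and within it regularity does not restrict $H$. For sufficiently small $\beta$, it is exactly the range in which horizon-free solutions exist. For arbitrary $\beta$, they require $\eta^2<4+3\sqrt{2/\beta}$. Inflating monopoles with a regular horizon are constructed near $\eta^2=60/7$, and their expansion rate is calculated. It decreases with $\eta$ when $98/453<\beta<98/327$.

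## I. INTRODUCTION

A braneworld can be modelled as the core of a topological defect in a higher-dimensional spacetime [1]. With three extra dimensions the natural defect is a monopole [2], and one needs to know for which couplings its gravitational field is nonsingular. It is also important to know whether regularity fixes the expansion rate $H$ of the core. Dvali, Gabadadze and Shifman (DGS) proposed that $H$ may decrease with the brane tension, which could explain the small cosmological constant [3].

For global monopoles, numerical work indicates that $H$ is fixed and grows with the symmetry-breaking scale $\eta$ [4,5]. Gauge monopoles were studied numerically by Cho and Vilenkin [6]. They found that the static, asymptotically flat solutions end at a critical scale $\eta_c$, with $\kappa\eta_c\approx1.286$ for $\beta\equiv\lambda/e^2=1$, and concluded that all static solutions with $\eta>\eta_c$ are singular. They also found exact "cigar" solutions and evidence that inflating monopoles approach them. Numerical instabilities prevented them from deciding whether $H$ is unique, or how it depends on $\eta$.

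Later numerical studies added a bulk cosmological constant [7] and interpreted the six-dimensional analogues as bubbles of nothing [8]. The possible regular geometries of static global monopoles were classified in Ref. [9]. We know of no existence proof for the super-critical gauge solutions, and of no answer to the two questions left open in Ref. [6].

Here we treat the problem analytically. A central role is played by the scale
$$
\kappa^2\eta_*^2=1+\sqrt{2/\beta}. \tag{1}
$$
This curve appears in Ref. [6] as the line on which the five-dimensional curvature of a cigar changes sign. We shall see that it also governs the existence of complete monopoles, static ones included.

In Sec. II we give the field equations and classify the asymptotic behavior of horizon-free solutions. In Sec. III we prove that a nonsingular monopole exists for every $\eta\le\eta_*$ and every $H\ge0$. Upper bounds on $\eta$ are derived in Sec. IV, where $\eta_*$ is shown to be the exact threshold at small $\beta$. In Sec. V we construct solutions with a horizon and calculate $H(\eta)$. Section VI contains our conclusions.

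## II. FIELD EQUATIONS AND ASYMPTOTIC BEHAVIOR

### A. Field equations

The model is that of Ref. [6],
$$
S=\int d^7x\sqrt{-g}\left[\frac{\mathcal R}{2\kappa^2}-\frac14G^a_{MN}G^{aMN}-\frac12D_M\Phi^aD^M\Phi^a-\frac\lambda4(\Phi^a\Phi^a-\eta^2)^2\right].
$$
We measure $\Phi$ and $\eta$ in units of $1/\kappa$ and lengths in units of $\kappa/e$, where $e$ is the gauge coupling. The fields have the hedgehog form $\Phi^a=\phi(r)\hat x^a$, $W_i^a=(1-w)\epsilon^{aij}\hat x^j/r$. The metric is
$$
ds^2=B^2(r)\,d\bar s_4^2+dr^2+R^2(r)\,d\Omega_2^2 ,
$$
where $d\bar s_4^2$ is global de Sitter space with expansion rate $H$, or Minkowski space if $H=0$. We use the notation
$$
x=\frac{B'}B,\quad y=\frac{R'}R,\quad \theta=4x+2y,\quad h=\frac{H^2}{B^2},\quad q=\frac1{R^2},
$$
$$
p=qw^2,\quad f=q(1-w^2),\quad E=qw'^2,\quad s=\eta^2-\phi^2,\quad U=\frac\beta4s^2 .
$$
The field equations are then
$$
x'+\theta x=3h-\tfrac25U+\tfrac25E+\tfrac15f^2, \tag{2}
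$$
$$
y'+\theta y=q-p\phi^2-\tfrac25U-\tfrac35E-\tfrac45f^2, \tag{3}
$$
$$
\phi''+\theta\phi'=(2p-\beta s)\phi, \tag{4}
$$
$$
w''+4xw'=(\phi^2-f)w, \tag{5}
$$
together with the constraint
$$
6(N^2-h)=T-W. \tag{6}
$$
Here
$$
N=x+\tfrac23y,\qquad T=\tfrac53y^2+\tfrac12\phi'^2+E,\qquad W=U+(\phi^2-1)p+\tfrac12f^2-f. \tag{7}
$$

A regular core has two free parameters, $A$ and $F=f(0)$:
$$
B=1+O(r^2),\quad R=r+O(r^3),\quad \phi=Ar+O(r^3),\quad w=1-\tfrac12Fr^2+O(r^4). \tag{8}
$$
The remainders, divided by the indicated powers of $r$, obey an analytic system with a regular singular point whose exponents are all negative. Such a system has a unique bounded solution, analytic in $r$ and in the parameters (see, e.g., Ref. [10]). The violation of Eq. (6) is proportional to $(B^4R^2)^{-2}$, so regularity makes it vanish. All solutions considered below have a regular core.

We shall need five consequences of Eqs. (2)–(6). With $Q=R^{-2/3}(N-H/B)$ and $P=4x+y+\frac12\phi\phi'$, they are
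$$
(R^{-2/3}N)'=-R^{-2/3}\left(h+\tfrac23T\right), \tag{9}
$$
$$
Q'=(H/B)\,Q-\tfrac23R^{-2/3}T, \tag{10}
$$
$$
\theta'=-4x^2-2y^2-\phi'^2-\tfrac85E-\tfrac25U+\tfrac15f^2\le-\tfrac16\theta^2+\tfrac15f^2, \tag{11}
$$
$$
P'+\theta P=q+12h+E+\tfrac12\phi'^2-\tfrac12\beta\eta^2s, \tag{12}
$$
$$
f''+4(x+y)f'=\left(\tfrac65f-2\right)E+2(f-1)p\phi^2+\tfrac45Uf+\left(\tfrac85f-2\right)f^2. \tag{13}
$$
Equation (9) is the familiar monotonicity law for five-dimensional domain walls [11], applied after reduction on the two-sphere.

By analyticity, $T$ has only isolated zeros. Equation (10) therefore shows that $Q$ becomes negative immediately after any zero. The right-hand side of Eq. (13) is positive for $f\ge5/3$. Hence $f$ has no local maximum in that range, and it increases for all $r$ if $F\ge5/3$.

### B. Cigar solutions

A cigar has constant $q>0$, $\phi$ and $w$, so that
$$
(2p-\beta s)\phi=0,\qquad(\phi^2-f)w=0,\qquad q=p\phi^2+\tfrac25U+\tfrac45f^2. \tag{14}
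$$
We need only the cigars with $W\le0$, whose five-dimensional factor is anti-de Sitter or flat. This excludes $\phi=0$, $w^2=1$, for which $W=3U/5$. Three types remain.

(i) The *Abelian* cigar has $|\phi|=\eta$, $w=0$ and $q=5/4$.

(ii) A *symmetric* cigar has $\phi=w=0$ and $q\le5/4$. Since $W\ge U-1/2$, it requires $\beta\eta^4\le2$.

(iii) A *non-Abelian* cigar has $\phi w\ne0$, $f=\phi^2$ and $p=\beta s/2>0$. These are the solutions of Ref. [6]; for their four-dimensional counterparts see Ref. [12]. With $t=\phi^2-1$ and $\sigma=\eta^2-1$, Eq. (14) gives
$$
2(1+t)(1-4t)=\beta(\sigma-t)(\sigma+4t),\qquad W=\tfrac35\left(U-\tfrac12f^2\right)=-\tfrac32qt. \tag{15}
$$
Thus $0\le t<\min(\sigma,1/4)$.

For given couplings there are finitely many cigars.

*If $\eta>\eta_*$ and $\sigma\ge1/4$, only the Abelian cigar remains.* Type (ii) is excluded because $\beta\eta^4>2$. For type (iii), put $\tau=t/\sigma<1$. Then $\tau-t\le3t<3/4$, and
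$$
(1-\tau)(1+4\tau)-(1+t)(1-4t)=(\tau+t)\,[3-4(\tau-t)]\ge0 .
$$
Since $\beta\sigma^2>2$, this contradicts Eq. (15).

### C. Horizon-free solutions

We call a solution *horizon-free* if it exists for all $r\ge0$, satisfies $|\phi|\le\eta$ and $|w|\le1$, and has $B$ and $R$ bounded away from zero at large $r$. The bounds on the fields hold for all the usual boundary conditions, because by Eqs. (4) and (5) a field that exceeds its bound keeps growing.

A horizon-free spacetime is geodesically complete. Along a geodesic, the squared transverse speed is $c_1+c_2/B^2$, which is bounded. The projection on the worldsheet is a geodesic with affine parameter $\int B^{-2}$.

**Lemma.** *A solution with $|\phi|\le\eta$ and $|w|\le1$ is horizon-free if and only if $Q\ge0$ on its maximal interval of existence. Its curvature is then bounded. As $r\to\infty$, it either approaches one of the cigars (i)–(iii) or has an open end, with $R\to\infty$, $|\phi|\to\eta$ and $w\to0$. A static open end is asymptotically flat. If $w\ge0$, a symmetric cigar cannot occur.*

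*Necessity.* If $N<0$ somewhere, Eq. (9) keeps $N$ below a negative constant from there on. Then $BR^{2/3}\to0$, which is excluded. So $N\ge0$, which settles the case $H=0$.

For $H>0$, Eq. (9) gives $\int^\infty R^{2/3}(BR^{2/3})^{-2}dr<\infty$, so the nondecreasing function $BR^{2/3}$ tends to infinity. Equation (9) also gives
$$
\left[R^{-4/3}(N^2-h)\right]'=-\tfrac43NR^{-4/3}T\le0. \tag{16}
$$
The bracket is at least $-H^2(BR^{2/3})^{-2}$, which tends to zero. It is therefore nonnegative, and $Q\ge0$.

*Global existence.* Now assume $Q\ge0$ and fix $r_0>0$. By Eq. (9),
$$
N=O(R^{2/3}),\qquad \int_{r_0}R^{-2/3}(h+T)\,dr<\infty. \tag{17}
$$
The derivative of $R^{-1/3}$ is thus square integrable. So $R^{-1/3}$ is uniformly continuous, and $q$ is bounded on bounded intervals.

As long as $q$ is bounded, so are $W$ and $f$, and Eq. (11) bounds $\theta$ from above. Equation (6) gives $|y|\le2N+O(1)$, and hence
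$$
\theta=4N-\tfrac23y\ge2N-O(1).
$$
It follows that $N$, $h$, $T$ and $x$ are bounded. The solution therefore extends to $r=\infty$.

*Bounded curvature.* Suppose that $R(r_j)\to0$ along a sequence $r_j\to\infty$. Then $R\to0$ uniformly on $[r_j,r_j+1]$. By Eq. (17), $P$ and $\theta$ tend to zero in $L^2$ on these intervals. Integrate Eq. (12) against a fixed nonnegative bump function, translated to each interval. The result is a bound on the average of $q$, which is a contradiction.

Hence $q$ is bounded on $[r_0,\infty)$, and so are the quantities listed above. Equation (5) and $|w|\le1$ then bound $w'$. The curvature components $B''/B$, $R''/R$, $h-x^2$, $q-y^2$ and $xy$ are all bounded.

*The limit.* The variables $(q,h,\phi,w,x,y,\phi',w')$ obey a polynomial autonomous system. Their limit set is compact, connected and invariant, and by Eq. (17) we have $q^{1/3}(h+T)=0$ on it. An orbit in this set with $q>0$ is therefore a cigar, with $6x^2=-W$. By connectedness, either the solution converges to a single cigar or $q\to0$.

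In the first case $B$ is bounded below, since $BR^{2/3}$ is nondecreasing. At a symmetric cigar, Eq. (5) tends to $w''+4xw'+qw=0$, with $4x^2=-2W/3\le2q/3<q$. The function $w$ then oscillates about zero, which is impossible if $w\ge0$.

In the second case, limit orbits satisfy $\theta'\le-\theta^2/6$ on the whole line, so $\theta=0$. Equation (11) gives $x=y=\phi'=U=0$, and the bounded solution of $w''=\eta^2w$ is zero. This is the open end.

*The open end.* Since $x,y\to0$, the functions $B$ and $R$ vary subexponentially. By Eqs. (4), (5) and the maximum principle, $w$, $s$ and their derivatives decay exponentially. Thus $W\sim-q$, and Eq. (6) gives $|y|<2N$ at large $r$. Hence $\theta>0$ and $8x+\theta=12N-6y>0$.

For $V=B^4R^2$ this means that $V$ and $B^8V$ increase. By Eqs. (2) and (3),
$$
V''=V\,[12h+2q+o(q)]\ge B^4\ge cV^{-1/2}
$$
with $c>0$. It follows that $V\ge c'r^{4/3}$, so $1/V$ is integrable. Next, $(Vx)'\ge-\frac25VU$ shows that $Vx$ is bounded below. Therefore $B$ is bounded away from zero.

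For $H=0$ we have $(Vy)'\sim B^4\sim V''/2$ and $(Vx)'=O(B^4q)$. Since $V'\to\infty$, this gives $x=o(y)$, and Eq. (6) gives $R'\to1$. Then $B=r^{o(1)}$, so $Vx$ is bounded and $B$ tends to a constant. This proves the Lemma.

## III. STATIC AND INFLATING SOLUTIONS: $\eta\le\eta_*$

We can now establish our main result.

**Theorem 1.** *Let $\beta>0$ and $0<\eta\le\eta_*$. For every $H\ge0$ there is a horizon-free solution with $0<\phi<\eta$ and $0<w<1$ at all $r>0$. It is geodesically complete and has bounded curvature. It has an open end, or approaches an Abelian or non-Abelian cigar.*

Because $\phi$ does not vanish outside the core, every sphere around the core carries one unit of magnetic flux.

We use a shooting argument of Ważewski's type [13]. The scale $\eta_*$ enters through the following observation. On the line $\phi=f=1$, Eq. (7) gives
$$
W=\tfrac14\beta(\eta^2-1)^2-\tfrac12
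$$
for all $p$. For $1<\eta<\eta_*$ this is negative, and by Eq. (6) $Q$ cannot vanish on the line. We shall show that the failed shots wind around this line.

### A. The exit map

First let $\eta<\eta_*$. For $A,F>0$, the solution starts in the region
$$
0<\phi<\eta,\qquad 0<w<1,\qquad Q>0. \tag{18}
$$
If it stays there throughout its interval of existence, the Lemma shows that it is the required solution. Suppose, then, that every such solution reaches the boundary at a first radius $r_e(A,F)$.

The solution leaves the closure of the region immediately after $r_e$. For an exit through $Q=0$ this follows from Eq. (10). At $\phi=0$ or $w=0$ the slope is nonzero, by uniqueness for Eqs. (4) and (5). Otherwise $\phi$ and $w$ are positive, and an arrival at $\phi=\eta$ or $w=1$ with zero slope would have a positive second derivative. That is impossible from below. Consequently $r_e$ is continuous in $(A,F)$.

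Since $\eta<\eta_*$, we can choose $0<\phi_*<\min(1,\eta)$ such that $U_*=U(\phi_*)<1/2$. Choose $0<p_*<(\frac12-U_*)/\eta^2$, and define a curve $\Gamma$, parametrized by $p\ge0$:
$$
f_\Gamma=\min(1,p/p_*),\qquad \phi_\Gamma=\left[\eta^2-(\eta^2-\phi_*^2)f_\Gamma\right]^{1/2}.
$$
On this curve,
$$
W\le U_*-\tfrac12\quad(p\ge p_*),\qquad W\le f_\Gamma\left(U_*-\tfrac12+\eta^2p_*\right)\quad(p<p_*).
$$
So $W<0$ for all $p>0$. We define the continuous map
$$
\Psi(A,F)=\big(\phi-\phi_\Gamma(p),\ f-f_\Gamma(p)\big)\Big|_{r=r_e}. \tag{19}
$$

This map has no zeros. If $p=0$ at the exit, then $f=q>0=f_\Gamma$. If $p>0$, a zero would have $0<\phi<\eta$, $0<w<1$ and $N^2>h$, so it would not be an exit point.

### B. The winding number

We examine $\Psi$ on the sides of a rectangle $A_0\le A\le A_1$, $F_0\le F\le2$.

*Top.* For $F=2$, Eq. (13) gives $f\ge2$ everywhere. Hence $\Psi_2>0$.

*Left.* For $A=0$ we have $\phi\equiv0$. By the Lemma, such a solution must violate $0\le w\le1$ or $Q\ge0$ at a finite radius. We now use continuous dependence and the compactness of $0\le F\le2$. For small enough $A_0$, the exit occurs while $\phi<\phi_*\le\phi_\Gamma$. Hence $\Psi_1<0$.

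*Right.* Put $\rho=Ar$, $\bar R=AR$ and $w=1-A^{-2}\bar w$. The rescaled equations and core data are regular in $A^{-2}$. At $A^{-2}=0$ we have $B=1$, a linear equation for $\bar w$, and
$$
(\bar R\bar R_\rho)_\rho=1-\phi^2,\qquad(\bar R^2\phi_\rho)_\rho=2\phi,\qquad \bar R_\rho^2=1-\phi^2+\tfrac12\bar R^2\phi_\rho^2 .
$$
Thus $\phi_\rho>0$ and $\bar R\le\rho$, and $\bar R_\rho>0$ as long as $\phi\le1$.

If $\bar R_\rho\ge0$ and $\phi\le\eta$ held throughout, this solution would be global. It would also have $\phi_\rho\ge c/\rho$ at large $\rho$, contradicting $\phi\le\eta$. So one of the two inequalities fails at a finite $\rho_1$.

For large $A=A_1$, uniformly in $F\in(0,2]$, the exit therefore occurs before $r=\rho_1/A$. Up to that radius $\phi'>0$, $w>0$ and $p>p_*$, and $Q>0$ as long as $\phi\le\phi_*$. The exit thus has either $\phi>\phi_*=\phi_\Gamma$ or $w=1$. Hence $\Psi_1>0$ or $\Psi_2<0$.

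*Bottom.* For $F=0$, Eq. (5) gives $w=1+A^2r^4/10+O(r^6)$. If $F_0$ is small enough, all solutions with $F=F_0$ and $A_0\le A\le A_1$ exit through $w=1$ close to the core. Hence $\Psi_2<0$.

Now follow $\arg\Psi$ counterclockwise from the top left corner, where it lies in $(\pi/2,\pi)$. On the left side it stays in $(\pi/2,3\pi/2)$. On the bottom and right sides $\Psi$ avoids the quadrant $\Psi_1\le0\le\Psi_2$, so the argument stays in $(\pi,5\pi/2)$. On the top side it then lies in $(2\pi,3\pi)$.

The winding number is therefore one, which is impossible for a map without zeros. This proves the theorem for $\eta<\eta_*$.

### C. The limiting case: $\eta=\eta_*$

Take solutions for a sequence $\eta_j\uparrow\eta_*$. The arguments for the top and right sides bound their data $(A_j,F_j)$ uniformly, so a subsequence converges. The limiting solution stays in the closure of the region (18), and the Lemma applies to it.

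The Lemma excludes $A=0$, and $F=0$ would give $w>1$. Finally, the solution cannot touch the boundary of (18), since it would then leave the closure. This completes the proof of Theorem 1.

For $\beta=1$ we have $\eta_*=(1+\sqrt2)^{1/2}\approx1.554$, well above the numerical value $\eta_c\approx1.286$. The static calculation of Ref. [6] imposed $\phi\to\eta$ and $w\to0$, so it could not find solutions that end on a non-Abelian cigar. The inflating example of that paper with $\eta=1.5$, $\beta=1$ also lies in our range. There, no improvement in numerical accuracy can make regularity select a value of $H$.

## IV. THE PARAMETER SPACE OF HORIZON-FREE SOLUTIONS

We next ask how far the range in Theorem 1 could be extended. The following statements hold for all $H\ge0$, and they allow $\phi$ and $w$ to have nodes.

**Theorem 2.**

*(a) There is no horizon-free solution with $\eta^2\ge4+3\sqrt{2/\beta}$.*

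*(b) For every $\delta>0$ there is a $\beta_0(\delta)>0$ such that no horizon-free solution has $|\phi|\to\eta$ when $\beta\le\beta_0$ and $\beta\eta^4\ge\delta$. In particular, for sufficiently small $\beta$, horizon-free solutions exist if and only if $\eta\le\eta_*$.*

*(c) For $\beta\ge1$, a horizon-free solution requires $\eta^2\le1+c\beta^{-1/5}$, where $c$ is an absolute constant.*

### A. A bound for arbitrary couplings

For a horizon-free solution, define $\Sigma=\frac32R\sqrt{N^2-h}$. It is positive by Eq. (10), and it tends to 1 at the core. Equations (6) and (16) give
$$
(R^{-5/3}\Sigma)'\le-R^{-2/3}T,\qquad R^2T=\tfrac83\Sigma^2+R^2W. \tag{20}
$$
We compare $\Sigma$ with $S=1-\gamma\phi^2$, in the spirit of the superpotential inequalities used in positive-energy arguments [14]. Suppose that on $(0,r_1]$, wherever $S\ge0$,
$$
R^2W\ge2S_\phi^2-S^2=-1+(2\gamma+8\gamma^2)\phi^2-\gamma^2\phi^4 . \tag{21}
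$$
We use $\frac53R'\Sigma\le\frac56(R'^2+\Sigma^2)$ and $|S_\phi R\phi'|\le S_\phi^2+\frac14R^2\phi'^2$ in Eq. (20). This gives
$$
R(\Sigma-S)'\le\tfrac56\Sigma^2+S_\phi^2-\tfrac12R^2T\le-\tfrac12(\Sigma^2-S^2).
$$
The difference $\Sigma-S$ vanishes at the core, so it cannot become positive while $S\ge0$. Since $\Sigma>0$, the function $S$ cannot reach zero. Therefore
$$
0<\Sigma\le1-\gamma\phi^2\quad\text{on }(0,r_1]. \tag{22}
$$

To verify condition (21), note that
$$
R^2W+1=\phi^2w^2+\frac{(1-w^2)^2}{2R^2}+R^2U\ge\phi^2w^2+(1-w^2)\sqrt{2U}. \tag{23}
$$
The choice $\gamma=0$ is always allowed, so $\Sigma\le1$.

Under the hypothesis of (a), $\sqrt{2U}\ge3$ for $\phi^2\le4$. Since $\phi^2-\phi^4/16\le\min(\phi^2,3)$, condition (21) holds with $\gamma=1/4$. Thus $\phi^2<4<\eta^2$ everywhere. But by Sec. II B, the only possible ends have $|\phi|\to\eta$. This proves (a).

### B. Small $\beta$: the exact threshold

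Suppose that the first statement of (b) fails along a sequence with $\beta\to0$. We may take $\phi\to+\eta$ for each solution. By (a), $\beta\eta^4$ is bounded, and by hypothesis $\eta\to\infty$. Below, all bounds are uniform along the sequence, and $o(1)$ refers to this limit. Each solution has $f\to0$ or $f\to5/4$ at infinity, so Eq. (13) gives $f<5/3$ everywhere.

*Uniform estimates.* Let $r_1$ be the first radius at which $R^2=3/10$. Up to $r_1$ we have $w^2=1-fR^2\ge1/2$. Condition (21) then holds with $\gamma=1/7$, and so $\phi^2<7$. The second equation in (20) bounds $R'$ on $(0,r_1]$, so $r_1$ is bounded away from zero. The first gives
$$
\int_{r_1}^\infty R^{-2/3}T\,dr=O(1). \tag{24}
$$
The inequality $\theta'\le1-\theta^2/6$ holds for all $r>0$, so $|\theta|=O(1)$ for $r\ge r_1$. Integrating Eq. (11) then bounds $\int(x^2+\phi'^2)\,dr$ on every unit interval beyond $r_1$.

Beyond the last radius at which $\phi=3$,
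$$
(B^4ww')'=B^4\left[w'^2+(\phi^2-f)w^2\right]\ge0 .
$$
Since $w\to0$, this forces $ww'\le0$. So in that region $w$ keeps its sign and $|w|$ decreases.

*An interval of slow motion.* Fix $U_1=\min(\delta/8,1/50)$, and let $U(\phi_1)=U_1$ with $0<\phi_1<\eta$. Both $\phi_1$ and $\eta-\phi_1$ are of order $\eta$. Since $|dU/d\phi|=O(1/\eta)$, we have $U=U_1+o(1)$ for $\phi_1\le\phi\le\phi_1+\eta^{1/2}$.

Divide this range into pieces of length $\eta^{1/4}$. For each piece, take the interval of $r$ from the last passage through its lower end to the next passage through its upper end. These intervals do not overlap. By Eq. (24), one of them, $I$, has
$$
\int_IR^{-2/3}T\,dr=o(1).
$$
The field rises by $\eta^{1/4}$ across $I$, so the local bound on $\phi'$ shows that the length of $I$ tends to infinity.

For all late members of the sequence, $q\ge\sqrt{U_1}$ on $I$. Indeed, $R^{-1/3}$ changes by $o(1)$ on subintervals of bounded length. A point with $q<\sqrt{U_1}$ would therefore give $\theta'\le-U_1/5+o(1)$ on arbitrarily long intervals, contradicting $|\theta|=O(1)$. Hence $R$ is bounded on $I$, and $\int_I(T+w'^2)\,dr=o(1)$.

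Integrate Eq. (5) against a bump function $\psi$ on the first unit interval of $I$:
$$
\int\psi\,(\phi^2-f)\,w\,dr=\int(4x\psi-\psi')\,w'\,dr=o(1).
$$
Since $|w|$ decreases and $\phi=\phi_1[1+o(1)]$, we obtain $\phi^2w=o(1)$ on the rest of $I$. There $q\le5/3+o(1)$, and
$$
-W=q-\tfrac12f^2-U-p\phi^2\ge\tfrac16\sqrt{U_1}-U_1-o(1).
$$
The right-hand side is bounded below by a positive constant. Equation (6) then gives $\theta\ge2N\ge c>0$.

*Friction stops the field.* The function $J=\phi'-qww'$ satisfies $J\ge\phi'$ and
$$
J'+\theta J=-p(\phi^2-2\phi-f)-\beta s\phi-E\le0 .
$$
In the second unit interval of $I$, choose a point $r_2$ with $T=o(1)$. Then $J(r_2)=o(1)$, and $\phi'\le o(1)\,e^{-c(r-r_2)}$ on the remainder of $I$. The change of $\phi$ in $I$ before $r_2$ is also $o(1)$. So $\phi$ rises by $o(1)$ across $I$, instead of $\eta^{1/4}$. This contradiction proves the first statement of (b).

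For the second, take $\beta\le\min(\beta_0(2),32)$ and $\eta>\eta_*$. Then $\beta\eta^4>2$ and $\sigma\ge1/4$. By Sec. II B, every possible end has $|\phi|\to\eta$, and we have just excluded these ends. Theorem 1 gives the converse.

Part (b) also shows that static, asymptotically flat monopoles require $\eta^2=o(\beta^{-1/2})$. Hence
$$
\eta_c/\eta_*\to0\qquad(\beta\to0).
$$
The existence of static super-critical monopoles thus does not rest on a numerical value of $\eta_c$. For $\beta\le\beta_0(\delta)$ and $(\delta/\beta)^{1/4}\le\eta\le\eta_*$, all the solutions of Theorem 1 end on non-Abelian cigars.

### C. Large $\beta$: the global monopole limit

Let $\beta\ge1$. By (a), $\sigma=\eta^2-1<8$, and we may assume $\sigma>9/\sqrt\beta$. Completing squares in $s$ and $f$ gives
$$
W\ge\sigma q-q^2/\beta-\tfrac12\eta^4 .
$$
Hence $R^2W\ge\sigma/3$ for $R_1\le R\le R_2$, where $R_1^2=3/(\beta\sigma)$ and $R_2^2=2\sigma/(3\eta^4)$.

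A non-Abelian cigar with $W\le0$ has $U\le f^2/2$, so $p\le f\sqrt{\beta/2}$. All the cigars of Sec. II B therefore have $q<3\sqrt\beta<R_1^{-2}$. If $R_1<R_2$, a horizon-free solution must cross the whole range between them, because $W>0$ there.

In this range, $R^2T$ is at least $\frac53R'^2$ and at least $\frac83(\Sigma^2+\sigma/8)$. Using the geometric mean of these bounds in Eq. (20), we get
$$
R\Sigma'\le-k|R'|\sqrt{\Sigma^2+\sigma/8},\qquad k=\tfrac13(\sqrt{40}-5)>\tfrac13 .
$$
Integration, with $0<\Sigma\le1$, gives
$$
\frac k2\ln\frac{2\beta\sigma^2}{9\eta^4}\le\operatorname{arsinh}\sqrt{8/\sigma}.
$$
This inequality is trivially true if $R_2\le R_1$. It implies $\beta\sigma^5=O(1)$, which proves (c). Together with Theorem 1, it shows that the largest admissible $\eta$ tends to the Planck scale as $\beta\to\infty$.

## V. INFLATING SOLUTIONS WITH A HORIZON

Beyond the bounds of Sec. IV, a solution can still be regular if it has a horizon. By this we mean a radius $r_h$ about which $B$ is odd, with $B'(r_h)=-H$, while $R>0$, $\phi$ and $w$ are even, all four functions being analytic. In four dimensions, walls and global monopoles of this kind are known to branch off de Sitter space [15]. We apply the same idea here.

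**Theorem 3.** *For every $\beta>0$ there is a family of monopoles with a regular core and a regular horizon, parametrized by small $\varepsilon=\phi(r_h)>0$. They have $0<\phi<\eta$ and $0<w<1$ on $(0,r_h]$, and*
$$
\eta^2=\frac{60}7\left[1-\frac{327\beta-98}{2520\beta}\,\varepsilon^2+O(\varepsilon^4)\right], \tag{25}
$$
$$
H=\frac{\sqrt{60\beta}}7\left[1-\frac{453\beta-98}{2520\beta}\,\varepsilon^2+O(\varepsilon^4)\right]. \tag{26}
$$
*Up to the sign of $\phi$, these are the only solutions with a regular horizon and $\phi\not\equiv0$ near the branch point.*

### A. Existence of the branch

For each $\eta$ there is a de Sitter solution,
$$
\phi=0,\quad w=1,\quad B/H=L\cos\chi,\quad R=L\sin\chi,\qquad\chi=r/L,\quad\beta\eta^4L^2=60 .
$$
Solutions regular at the core depend analytically on $(A,F,H)$. By the argument used for Eq. (8), solutions regular at a horizon depend analytically on $r_h$ and on the values of $R$, $\phi$ and $w$ there.

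We match the seven quantities $(B/H,x,R,\phi,\phi',w,w')$ at $\chi=\pi/4$. The constraint then matches $y$, because $8x+2y\ne0$ at that point. This gives seven equations for seven unknowns. At the de Sitter solution, their Jacobian splits into metric, gauge and scalar blocks.

A zero mode of the metric block defines an infinitesimal Einstein deformation of the round $S^7$ at fixed Einstein constant. Every such deformation is a Lie derivative [16]. Averaging over the symmetry group makes the vector field radial. It vanishes at both ends, and in our gauge its derivative is constant, so it is zero.

With dots denoting $\chi$ derivatives and $z=\sin^2\chi$, the gauge block is governed by the operator $-\ddot\omega+4\tan\chi\,\dot\omega+2\omega/z$. This operator is positive with weight $\cos^4\chi$, so it has no zero mode.

The scalar block is governed by
$$
(\mathcal D-2/z+60/\eta^2)\,\phi=0,\qquad\mathcal D=\partial_\chi^2+(2\cot\chi-4\tan\chi)\,\partial_\chi .
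$$
This equation has the regular solution $\sin\chi$ when $60/\eta^2=7$. The determinant of the block is a Sturm–Liouville Wronskian, so it has a simple zero at $\eta^2=60/7$.

When the Jacobian determinant has a simple zero along a known branch, exactly one other branch crosses it there [17]. This gives the required family. By the symmetry $\phi\to-\phi$, the scalar field is odd in $\varepsilon$ and all other quantities are even.

### B. The expansion rate

On the new branch we set $L=2r_h/\pi$ and expand:
$$
B/H=L\cos\chi\,(1+\varepsilon^2a+\dots),\qquad R=L\sin\chi\,(1+\varepsilon^2b+\dots),
$$
$$
\phi=\varepsilon\sin\chi+\varepsilon^3\phi_3+\dots,\qquad w=1-\varepsilon^2L^2\omega+\dots,
$$
$$
\beta\eta^4L^2=60+10\,\ell\,\varepsilon^2+\dots,\qquad\beta\eta^2L^2=7+m\,\varepsilon^2+\dots .
$$
At second order, Eqs. (2), (3) and (5) become
$$
\mathcal Da-(4\dot a+2\dot b)\tan\chi+\frac{6a}{1-z}=\tfrac75z-\ell,
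$$
$$
\mathcal Db+(4\dot a+2\dot b)\cot\chi+\frac{2b}z=\tfrac75z-\ell-1,
$$
$$
-\ddot\omega+4\tan\chi\,\dot\omega+\frac{2\omega}z=z .
$$
The regular solution is unique, because there are no zero modes. Using $\mathcal Dz=6-16z$, one checks that it is
$$
a=\frac{1-z}{20},\qquad b=-\frac z{20},\qquad\ell=0,\qquad\omega=\frac z{12}. \tag{27}
$$
The stated inequalities for $\phi$ and $w$ follow from these leading terms.

At third order, Eq. (4) gives
$$
(\mathcal D-2/z+7)\,\phi_3=\left[\tfrac35(1-z)+\tfrac15-\tfrac13L^2+\tfrac{49}{60}z-m\right]\sin\chi ,
$$
where $L^2=49/(60\beta)$ to this order. Solvability requires the bracket to have zero average with weight $\sin^4\chi\cos^4\chi$. The average of $z$ is $1/2$, so
$$
m=\frac{109}{120}-\frac{49}{180\beta}.
$$
To order $\varepsilon^2$ we have $\eta^2=60/(7+m\varepsilon^2)$, and the normalization $B(0)=1$ gives $H=\sqrt{\beta/60}\;\eta^2(1-\varepsilon^2/20)$. These are Eqs. (25) and (26), and Theorem 3 is proved.

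For $\beta\ne98/327$, regularity thus fixes $H$ locally as a function of $\eta$. At fixed $\lambda$ and $e$, the slope at the branch point is
$$
\frac{d\ln H}{d\ln\eta}=2\,\frac{453\beta-98}{327\beta-98}. \tag{28}
$$
It is positive at large $\beta$, as it is for the global monopoles of Refs. [4,5]. It is negative for
$$
\frac{98}{453}<\beta<\frac{98}{327}. \tag{29}
$$
The change of sign comes from the term $-L^2/3$, which is the response of the gauge field.

For $\beta\ge1$ we have $60/7>4+3\sqrt{2/\beta}$. These inflating monopoles then exist at couplings for which Theorem 2 forbids every horizon-free solution.

## VI. CONCLUSIONS

We have proved that a nonsingular, geodesically complete magnetic brane exists for every $H\ge0$ whenever $\kappa^2\eta^2\le1+\sqrt{2/\beta}$. The scale $\eta_c$ of Ref. [6] is therefore the end of the asymptotically flat solutions, but not in general the end of the regular static ones. At small $\beta$ the threshold for horizon-free solutions is exactly $\eta_*$, and it exceeds $\eta_c$ by a factor that diverges as $\beta\to0$. Up to $\eta_*$, regularity neither requires inflation nor selects its rate.

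Near $\kappa^2\eta^2=60/7$, a regular horizon does determine $H$ locally. In the window (29), gauge monopoles differ from the known global ones in that $H$ decreases with $\eta$. This does not realize the DGS scenario, since $H$ remains of order $\sqrt\lambda/\kappa$ on the part of the branch that we control.

Several questions remain open. Our argument gives no numerical value for $\beta_0$, and for larger $\beta$ the threshold is bracketed rather than determined. We have not followed the branch of Sec. V to large $\varepsilon$. Nor have we studied stability; the six-dimensional analogues of the non-Abelian cigars were found numerically to be unstable [8].
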